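\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\indep}{\perp\!\!\!\perp}

\title{Production Function Identification without Invertibility:\\ Nonlinear Productivity Dynamics and Demand Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proxy variable approach recovers a firm's planned output by inverting its input choices. Unobserved demand shocks and rivals defeat this inversion. If the law of motion for productivity is nonlinear, then the correction of Doraszelski and Li (2025a) removes the resulting bias only to first order. We show that the same nonlinearity makes the inversion unnecessary. Under independence and tail conditions, two periods of data identify the joint distribution of planned output and the observables. The production function, the law of motion, and all distributions are unknown, and the result uses no proxy, instrument, completeness condition, or model of input choice. It extends to measurement error with arbitrary serial correlation. Output elasticities and the distribution of markups are then point-identified under a rank condition or, nonparametrically, from heterogeneity in demand elasticities. We provide a consistent estimator.
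\end{abstract}

\section{Introduction}

Much of what economists know about productivity and market power comes from estimated production functions. The obstacle to estimating them has been the same since Marschak and Andrews (1944): a firm chooses its inputs knowing its productivity, and the econometrician does not know it. Olley and Pakes (1996), Levinsohn and Petrin (2003), and Ackerberg, Caves and Frazer (2015) (henceforth OP, LP, and ACF) overcome this obstacle by assuming that the firm's choices reveal its productivity. Under this invertibility assumption, a regression separates the output that the firm planned from the disturbance in recorded output. The law of motion for productivity then yields moment conditions for the production function. De Loecker and Warzynski (2012) combine planned output with the production function to measure markups.

Doraszelski and Li (2025a) (henceforth DL) make a strong case against invertibility. Equally productive firms behave differently if they face different demand, rivals, or input prices, and DL reject the assumption in Spanish and US data. They go on to repair the OP/LP/ACF procedure. The repair is exact if productivity is a linear autoregression. With a nonlinear law of motion it is exact only under special restrictions on the part of productivity that the observables fail to predict. In general a second-order bias remains. Moreover, the disturbance can no longer be removed from measured markups, so their dispersion confounds market power with noise.

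This leaves open whether the problem lies with the procedure or with the data. Once invertibility is gone, do the data still determine the production function and the distributions of productivity and markups? We give conditions under which they do, however large the failure of invertibility. The paper makes four contributions.

First, we show that two periods of data identify the joint distribution of planned output and the observables whenever the law of motion is increasing and nonlinear. We assume that the disturbances and the productivity innovation are independent shocks conditional on the observables, and that productivity has tails somewhat thinner than exponential. We do not model how firms choose inputs. Any number of unobserved demand shocks, rivals, input prices, and financial constraints may affect these choices, with any dynamics. An econometrician without invertibility therefore identifies exactly what she would identify if planned output were recorded in the data. Examples show that the independence of the disturbance, the tail condition, and the nonlinearity cannot be dropped.

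The difficulty is that the law of motion restricts productivity, and productivity is defined only relative to the unknown production function. Two competing explanations of the data place their Markov restrictions on different variables. We get around this by extracting from the law of motion a property that does not mention the production function. If there were two ways to split output into a planned part and a disturbance, then under one of them next period's data would depend on planned output in an extremely smooth way. No nonlinear law of motion is that smooth.

Our second contribution extends the result to measurement error with arbitrary serial correlation, including a permanent component. The extension requires sub-Gaussian tails and that next period's observables carry some information about productivity.

Our third contribution is to point-identify output elasticities and the distribution of markups. Even with planned output in hand, some variation in inputs is needed, and we offer two sources. The first is a rank condition under which any observable that predicts future inputs can be used, whatever its correlation with productivity. The second is demand heterogeneity itself. In a model of imperfect competition, output elasticities are nonparametrically identified if firms with the same inputs differ in the elasticity of their marginal revenue. This covers the nonlinear design with which DL illustrate the remaining bias.

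Our fourth contribution is an estimator. It assigns productivities to firms so that the implied shocks look independent. We prove that it is consistent for output elasticities and for the distribution of markups. We do not derive its rate of convergence.

Section \ref{sec:setup} states the model. Section \ref{sec:planned} identifies the distribution of planned output, and Section \ref{sec:f} identifies the production function and markups. Section \ref{sec:est} treats estimation, and Section \ref{sec:conclusion} concludes.

\section{Setup and assumptions}\label{sec:setup}

We follow a population of firms over two periods $t=0,1$ and suppress the firm index. In logs, recorded output is
\begin{equation}\label{eq:prod}
q_t=q^*_t+\varepsilon_t,\qquad q^*_t=f(k_t,v_t)+\omega_t .
\end{equation}
Here $q^*_t$ is planned output, $\varepsilon_t$ is the disturbance, $\omega_t$ is productivity, $k_t$ is capital chosen one period ahead, and $v_t$ is a variable input. The econometrician knows the distribution of $(q_0,x_0,q_1,x_1)$. The vector $x_0$ contains $(k_0,v_0,k_1)$ and any other observables known to the firm in period $0$, such as prices and lagged inputs. The vector $x_1$ contains $(k_1,v_1)$. Productivity obeys
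\begin{equation}\label{eq:law}
\omega_1=g(\omega_0)+\xi,\qquad \E[\xi\,|\,\omega_0,x_0]=0 .
\end{equation}

A \emph{structure} consists of $f$, $g$, and a joint distribution of all these variables that satisfies equations \eqref{eq:prod} and \eqref{eq:law}. We maintain that $f$ is continuously differentiable on $\R^2$, that $g$ is strictly increasing on an interval containing $\omega_0$ almost surely, and that $q_t$, $\omega_t$, and $\varepsilon_t$ are integrable. Two structures are \emph{observationally equivalent} if they imply the same distribution of $(q_0,x_0,q_1,x_1)$. Equalities between random variables hold almost surely.

\paragraph{Invertibility.}
Step 1 of the OP/LP/ACF procedure regresses $q_0$ on $x_0$. If $\E[\varepsilon_0|x_0]=0$, then its residual is
\[
q_0-\E[q_0|x_0]=\varepsilon_0+\zeta,\qquad \zeta=\omega_0-\E[\omega_0|x_0].
\]
Invertibility says that the prediction error $\zeta$ is zero. Without it, the residual is the sum of two unobservables with unknown distributions, and the task is to separate them.

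\paragraph{Assumptions.}
We begin with the interpretation of the disturbance as a transitory shock to output.

\begin{assumption}[disturbances]\label{a:eps}\leavevmode
\begin{enumerate}
\item $\varepsilon_0\indep(\omega_0,q_1,x_1)\,|\,x_0$ and $\E[\varepsilon_0|x_0]=0$.
\item $\varepsilon_1\indep(\omega_0,\omega_1)\,|\,(x_0,x_1)$ and $\E[\varepsilon_1|x_0,x_1]=0$. Moreover, $\E[\,|\varepsilon_1|\,|x_0,x_1]$ is bounded by a finite function of $x_0$.
\end{enumerate}
\end{assumption}

\begin{assumption}[tails]\label{a:tail}
For almost every $x_0$ there is a $\kappa>0$ such that
\[
\E\left[\left.\exp\left(|\omega_0|^{1+\kappa}\right)+\exp\left(\kappa|g(\omega_0)|\right)\right|x_0\right]<\infty .
\]
\end{assumption}

\begin{assumption}[law of motion]\label{a:g}
$g$ is not affine, and $\xi\indep\omega_0\,|\,x_0$.
\end{assumption}

The distributions of the disturbances and the innovation may depend on the observables in an unknown way. They need not have densities or variances, and their characteristic functions may vanish. Because Assumption \ref{a:eps} conditions on $x_0$, the disturbance can be related to productivity through the observables. What it rules out is a relation to $\zeta$ or to next period's outcomes. Assumption \ref{a:tail} admits normal tails and considerably heavier ones. Its second term is redundant if $g$ grows at most linearly. None of the assumptions restricts how $x_0$ and $x_1$ depend on other unobservables.

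DL impose only mean independence on the disturbances. Some strengthening is unavoidable:

\begin{example}[mean independence]\label{ex:mean}
Let $g(\omega)=\ln(1+e^\omega)$. For a candidate $f$, write $y_t=q_t-f(k_t,v_t)$ and $m_t=\E[y_t|x_0]$, and suppose $m_1\ge g(m_0)$. Let $Z$ be standard normal and independent of the data. As $\sigma$ runs from $0$ to $\infty$, $\E[g(m_0+\sigma Z)|x_0]$ rises continuously from $g(m_0)$ to $\infty$, so it equals $m_1$ at some $\sigma(x_0)$. Set
\[
\omega_0=m_0+\sigma(x_0)Z,\qquad \omega_1=g(\omega_0)+\E[y_1|x_0,x_1]-m_1,\qquad \varepsilon_t=y_t-\omega_t .
\]
Then equation \eqref{eq:law} holds and $\E[\varepsilon_0|x_0]=\E[\varepsilon_1|x_0,x_1]=0$. These mean restrictions thus accept every $f$ that satisfies an inequality, even if $g$ is known.
\end{example}

\section{Failure of invertibility and identification of planned output}\label{sec:planned}

Our main result is the following.

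\begin{theorem}\label{thm:main}
Any two observationally equivalent structures that satisfy Assumptions \ref{a:eps}--\ref{a:g} imply the same joint distribution of $(q^*_0,\varepsilon_0,x_0,q_1,x_1)$.
\end{theorem}

The two structures may have different production functions and different laws of motion. The theorem says that adding $q^*_0$ to the data would not eliminate a single structure. Hence the identified set for any parameter is the same as if $q^*_0$ were observed. In particular, the distribution of the prediction error $\zeta=q^*_0-\E[q_0|x_0]$ is identified, so the failure of invertibility can be measured as well as detected.

The proof uses two lemmas and a classical fact. An entire function $F$ has order at most $r$ if for every $r'>r$ there is a $C$ with $|F(z)|\le C\exp(|z|^{r'})$. The fact combines the theorem on the order of a quotient with Hadamard's factorization theorem (Levin 1980, Chapter I):
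\begin{itemize}
\item[(H)] If a quotient of two entire functions of order at most $r<\infty$ has neither zeros nor poles, then it is the exponential of a polynomial of degree at most $r$.
\end{itemize}
Call a finite complex measure on $\R$ \emph{smooth} if it has a Lebesgue density that extends to an entire function of order at most $2$. We repeatedly use a criterion for smoothness:
\begin{itemize}
\item[(S)] Let $c\in\R$, let $e^{ca}\nu(da)$ be a finite complex measure, and let $M(c+iu)=\int e^{(c+iu)a}\nu(da)$. If $|M(c+iu)|\le Ce^{-\gamma u^2}$ for some $\gamma>0$ and all real $u$, then $\nu$ is smooth.
\end{itemize}
Indeed, by Fourier inversion $\nu$ has the density $z\mapsto(2\pi)^{-1}\int e^{-(c+iu)z}M(c+iu)\,du$. This function is entire and bounded in modulus by $C'\exp(C'|z|^2)$.

The first lemma concerns a general signal $a$ that is observed with noise, together with another observable $w$.

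\begin{lemma}\label{lem:split}
Let $y=a+\varepsilon$, where $\varepsilon\indep(a,w)$, $\E[\varepsilon]=0$, and $\E[\exp(|a|^{1+\kappa})]<\infty$ for some $\kappa>0$. For complex-valued $b$ with $\E[|b(w)|^2]<\infty$, define
\[
M_b(s)=\E[e^{sa}b(w)],\qquad \nu_b(A)=\E[1\{a\in A\}b(w)].
\]
Suppose that
\begin{itemize}
\item[(P1)] for every $s\in\C$ there is a $b$ with $M_b(s)\ne0$;
\item[(P2)] there is a $b$ for which $\nu_b$ is not smooth.
\end{itemize}
Any two such decompositions that imply the same distribution of $(y,w)$ imply the same distribution of $(a,\varepsilon,w)$.
\end{lemma}

\begin{proof}
Mark the second decomposition with tildes. Each $M_b$ is entire by the Cauchy--Schwarz inequality. Because $|s||a|\le|a|^{1+\kappa}+|s|^{(1+\kappa)/\kappa}$, the function $M_1$ obtained from $b\equiv1$ has finite order, and so has $\tilde M_1$.

\emph{Step 1: the transforms differ by the exponential of a polynomial.} Let $\varphi$ and $\tilde\varphi$ be the characteristic functions of the two noise terms. Computing $\E[e^{iuy}b(w)]$ in both decompositions gives
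\begin{equation}\label{eq:cf}
\varphi(u)M_b(iu)=\tilde\varphi(u)\tilde M_b(iu),\qquad u\in\R .
\end{equation}
Neither $\varphi$ nor $\tilde\varphi$ vanishes near zero. Hence $M_b\tilde M_1=\tilde M_bM_1$ on a segment, and therefore on $\C$. The meromorphic function $R=\tilde M_1/M_1$ thus satisfies $\tilde M_b=RM_b$ for every $b$. By (P1) for the first decomposition, $R$ has no poles. By (P1) for the second, it has no zeros. By (H), $R=e^h$ for a polynomial $h$ with $h(0)=0$. The coefficients of $h$ are real because $R>0$ on $\R$. Moreover, $h'(0)=0$ because both signals have mean $\E[y]$.

\emph{Step 2: the polynomial is zero.} Otherwise $h(s)=h_ns^n+h_{n-1}s^{n-1}+\cdots$ with $n\ge2$ and $h_n\neq0$. If $n$ is even, then $\operatorname{Re}h(iu)$ has leading term $i^nh_nu^n$. Exchanging the two decompositions replaces $h$ by $-h$, so we may take this term to be positive, and we set $c=0$. If $n$ is odd, then the term of degree $n$ in $u\mapsto h(c+iu)$ is imaginary, and the next term is $i^{n-1}(nh_nc+h_{n-1})u^{n-1}$. We choose $c\in\R$ to make it positive. In both cases $\operatorname{Re}h(c+iu)$ is a polynomial in $u$ of even degree at least $2$ with a positive leading coefficient. Hence $\operatorname{Re}h(c+iu)\ge\gamma u^2-C$ for some $\gamma>0$, and
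\[
|M_b(c+iu)|=e^{-\operatorname{Re}h(c+iu)}\,|\tilde M_b(c+iu)|\le e^{C-\gamma u^2}\tilde M_{|b|}(c).
\]
By (S), every $\nu_b$ is smooth. This contradicts (P2).

Thus $M_b=\tilde M_b$ for all $b$, and the distributions of $(a,w)$ agree. By equation \eqref{eq:cf}, $\varphi=\tilde\varphi$ off the discrete set where $M_1(iu)=0$, and by continuity everywhere.
\end{proof}

The second lemma says that an increasing function whose exponentials are all very regular must be affine.

\begin{lemma}\label{lem:affine}
Let $g:\R\to\R$ be strictly increasing and let $\lambda\in\C\setminus\{0\}$. Suppose that for each $\tau\in(0,1]$ the function $e^{\tau\lambda g}$ agrees almost everywhere with a quotient $G_\tau$ of entire functions of order at most $2$. Then $g$ is affine.
\end{lemma}

\begin{proof}
For every positive integer $n$, the identity $G_\tau=(G_{\tau/n})^n$ holds almost everywhere on $\R$ and hence on $\C$. The multiplicity of a zero or pole of $G_\tau$ would be divisible by every $n$, so there are none. By (H), $G_\tau=e^{P_\tau}$ for a polynomial $P_\tau$ of degree at most $2$. Thus $\tau\lambda g=P_\tau+2\pi iN_\tau$ almost everywhere, with $N_\tau$ integer-valued.

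Fix an irrational $\tau$. The polynomial $P_\tau-\tau P_1$ equals $2\pi i(\tau N_1-N_\tau)$ almost everywhere. It takes countably many values outside a null set and is therefore constant. As $\tau$ is irrational, $N_1$ is constant almost everywhere. Hence $g$ agrees almost everywhere with a polynomial of degree at most $2$. Because $g$ is monotone, this polynomial is affine and the agreement holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x_0$ outside a null set and take all distributions conditional on it. We apply Lemma \ref{lem:split} with $y=q_0$, $a=q^*_0$, and $w=(q_1,x_1)$. Assumption \ref{a:eps}(i) gives the conditions on the noise. Because $q^*_0-\omega_0$ is a constant, Assumption \ref{a:tail} gives the tail condition with a smaller $\kappa$, and we may check (P1) and (P2) with $\omega_0$ in place of $q^*_0$. We check them for each structure separately, using its own production function.

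Let $\psi(\tau,x_1)=\E[e^{i\tau\varepsilon_1}|x_1]$ and $\chi(\tau)=\E[e^{i\tau\xi}]$. By the bound in Assumption \ref{a:eps}(ii), there is a $\tau_0>0$ such that $|\psi|\ge\frac12$ and $|\chi|\ge\frac12$ for $|\tau|\le\tau_0$. For such $\tau$ define the bounded function
\[
b_\tau(w)=\frac{\exp\left(i\tau(q_1-f(k_1,v_1))\right)}{\psi(\tau,x_1)\,\chi(\tau)} .
\]
Assumption \ref{a:eps}(ii) gives $\E[b_\tau(w)|\omega_0,\omega_1,x_1]=e^{i\tau\omega_1}/\chi(\tau)$. Assumption \ref{a:g} then gives
\begin{equation}\label{eq:btau}
\E[b_\tau(w)|\omega_0]=e^{i\tau g(\omega_0)} .
\end{equation}
Let $P$ be the distribution of $\omega_0$.

Suppose (P1) fails at $s$. By equation \eqref{eq:btau}, $\tau\mapsto\E[e^{s\omega_0+i\tau g(\omega_0)}]$ vanishes on $[-\tau_0,\tau_0]$. By Assumption \ref{a:tail} and the Cauchy--Schwarz inequality, this function is analytic on the strip $|\operatorname{Im}\tau|<\kappa/2$, so it vanishes on $\R$. It is the Fourier transform of the image of $e^{s\omega}P(d\omega)$ under $g$, so this image is the zero measure. Because $g$ is strictly increasing, $e^{s\omega}P(d\omega)$ is itself the zero measure, which is impossible.

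Suppose (P2) fails. By equation \eqref{eq:btau}, for each $|\tau|\le\tau_0$ the measure $e^{i\tau g(\omega)}P(d\omega)$ has an entire density $F_\tau$ of order at most $2$. The density $F_0$ of $P$ has isolated zeros, so $g$ is defined on all of $\R$ and $e^{i\tau g}=F_\tau/F_0$ almost everywhere. By Lemma \ref{lem:affine} with $\lambda=i\tau_0$, $g$ is affine. This contradicts Assumption \ref{a:g}.

The two structures therefore imply the same distribution of $(q^*_0,\varepsilon_0,q_1,x_1)$ given almost every $x_0$.
\end{proof}

Because the proof conditions on $x_0$, it is unchanged if $g$ also depends on observed controls such as R\&D or exporting. The next two examples show why we need nonlinearity and thin tails. In both, inputs are constant and $f=0$.

\begin{example}[linear law of motion]\label{ex:linear}
Let $g(\omega)=\rho\omega$ and let $\omega_0$, $\xi$, $\varepsilon_0$, and $\varepsilon_1$ be independent centered normal variables with positive variances. The data reveal only $\mathrm{Var}(\omega_0)+\mathrm{Var}(\varepsilon_0)$, $\rho\mathrm{Var}(\omega_0)$, and $\mathrm{Var}(q_1)$. A small change in $\mathrm{Var}(\omega_0)$ can be offset by changes in $\mathrm{Var}(\varepsilon_0)$, $\rho$, and $\mathrm{Var}(\xi)$.
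\end{example}

\begin{example}[exponential tails]\label{ex:tails}
This example belongs to the exceptional family of Schennach and Hu (2013). Let $(X,Y)$ have density proportional to $e^{-x-y-xy}$ on $(0,\infty)^2$, and let $q_0=\ln X$, $q_1=-\ln Y$, and $\varepsilon_1=0$. Then $E_1=Y(1+X)$ is standard exponential and independent of $X$, while $E_2=X(1+Y)$ is standard exponential and independent of $Y$. Let $\gamma=-\E[\ln E_1]$. The data are generated by each of
\begin{align*}
\omega_0&=\ln X, & \varepsilon_0&=0, & g(\omega)&=\ln(1+e^\omega)+\gamma, & \xi&=-\ln E_1-\gamma,\\
\tilde\omega_0&=-\ln(1+Y)-\gamma, & \tilde\varepsilon_0&=\ln E_2+\gamma, & \tilde g(\omega)&=-\ln(e^{-\omega-\gamma}-1), & \tilde\xi&=0,
\end{align*}
where $\tilde g$ is defined on $(-\infty,-\gamma)$. The second structure satisfies Assumptions \ref{a:eps}--\ref{a:g}. So does the first, if $\exp(|\omega_0|^{1+\kappa})$ in Assumption \ref{a:tail} is weakened to $\exp(\kappa|\omega_0|)$. Theorem \ref{thm:main} therefore holds for every tail exponent above one and fails at one.
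\end{example}

The linear case is the one that existing methods already handle. If $g(\omega)=\rho_0+\rho\omega$, then
\begin{equation}\label{eq:linear}
\E\left[q_1-f(k_1,v_1)-\rho_0-\rho\left(q_0-f(k_0,v_0)\right)\,\middle|\,x_0\right]=0,
\end{equation}
as in Blundell and Bond (2000) and Example 1 of DL. Equation \eqref{eq:linear} involves only observables. If it has no solution, then the data establish that $g$ is not affine. If it has solutions, then a researcher who is unwilling to assume nonlinearity must keep them as additional candidates.

\paragraph{Mean-independent innovations.}
For many laws of motion, including any with a kink or a spline knot, the innovation need only satisfy equation \eqref{eq:law}. Its variance and shape can then depend on productivity.

\begin{proposition}\label{prop:mean}
Theorem \ref{thm:main} remains true if, in either or both structures, Assumption \ref{a:g} is replaced by the following three conditions: $g$ does not agree almost everywhere with a function that is meromorphic on $\C$; $\E[(\omega_1+\varepsilon_1)^2]<\infty$; and, for almost every $x_0$, there is no $s\in\C$ for which $\E[e^{s\omega_0}|x_0,q_1,x_1]$ vanishes almost surely given $x_0$.
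\end{proposition}

\begin{proof}
The third condition is (P1). If (P2) failed, then $b\equiv1$ and $b=q_1-f(k_1,v_1)$ would show that $P(d\omega)$ and $g(\omega)P(d\omega)$ both have entire densities. Their quotient is meromorphic and equals $g$ almost everywhere.
\end{proof}

\paragraph{Serially correlated measurement error.}
If the disturbance is measurement error, then it may persist, and persistence no longer tells it apart from productivity. The following assumption replaces Assumptions \ref{a:eps} and \ref{a:tail}.

\begin{assumption}[measurement error]\label{a:serial}
For almost every $x_0$:
\begin{enumerate}
\item $(\varepsilon_0,\varepsilon_1)\indep(\omega_0,\omega_1,x_1)\,|\,x_0$ and $\E[\varepsilon_0|x_0]=\E[\varepsilon_1|x_0]=0$;
\item $\E[\exp(\kappa(\omega_0^2+\omega_1^2))|x_0]<\infty$ for some $\kappa>0$;
\item there is no $(s,t)\in\C^2$ for which $\E[e^{s\omega_0+t\omega_1}|x_0,x_1]$ vanishes almost surely given $x_0$.
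\end{enumerate}
\end{assumption}

The dependence between $\varepsilon_0$ and $\varepsilon_1$ is unrestricted. Condition (iii) asks that the conditional Laplace transforms of productivity at different values of $x_1$ have no zero in common. It tests only exponential functions, whereas completeness tests all integrable functions.

\begin{theorem}\label{thm:serial}
Any two observationally equivalent structures that satisfy Assumptions \ref{a:g} and \ref{a:serial} imply the same joint distribution of $(q^*_0,x_0,x_1)$ and the same regression $\E[q^*_1|q^*_0,x_0,x_1]$.
\end{theorem}

\noindent Appendix \ref{app:planned} contains the proof.

\paragraph{Summary.}
Step 1 of the OP/LP/ACF procedure recovers planned output firm by firm, and this is lost without invertibility. Step 2, however, depends on planned output only through its joint distribution with the observables. Theorems \ref{thm:main} and \ref{thm:serial} show that a nonlinear law of motion preserves that information.

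\paragraph{Related literature.}
Hu, Huang and Sasaki (2020), Brand (2020), and Utamaru (2026) dispense with invertibility by way of Hu and Schennach (2008). They require several conditionally independent measurements of productivity and injective integral operators. Hu, Huang and Sasaki and Utamaru use input choices as measurements, which restricts the unobservables that these choices share. Brand uses output in neighboring periods, and we take from him the idea that later output is informative about current productivity. Utamaru does not need a Markov assumption, whereas we do. Ackerberg and De Loecker (2024) instead restore invertibility in particular oligopoly models by conditioning on sufficient statistics.

Step 1 in the proof of Lemma \ref{lem:split} is the argument of Gassiat, Le Corff and Leh\'ericy (2022). Property (P1) corresponds to their dependence condition, and they too verify it from an injective regression function. They require Laplace transforms of order below $2$, which forces $h$ to be linear but excludes normal tails and anything heavier. Step 2 and Lemma \ref{lem:affine} remove this restriction. That departures from the linear normal model aid identification goes back to Reiers\o l (1950). Schennach and Hu (2013) prove it for nonparametric regression with a mismeasured regressor. Their theorem compares two regression models for the same observed outcome. Here the outcome $q_1-f(k_1,v_1)$ changes with the candidate production function and $v_1$ responds to the innovation, so their theorem does not apply. Both of these papers require the errors in the two observed variables to be independent, which Theorem \ref{thm:serial} does not.

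\section{Identification of production function and markups}\label{sec:f}

In this section the model is either the set of structures that satisfy Assumptions \ref{a:eps}--\ref{a:g} or the set that satisfy Assumptions \ref{a:g} and \ref{a:serial}. In both cases the data determine the distribution of $(q^*_0,x_0,x_1)$ and the regression $\E[q^*_1|q^*_0,x_0,x_1]$. Under Assumption \ref{a:eps}, this regression equals $\E[q_1|q^*_0,x_0,x_1]$. Hence
\begin{equation}\label{eq:exact}
\E[q^*_1-f(k_1,v_1)\,|\,q^*_0,x_0]=g\left(q^*_0-f(k_0,v_0)\right)
\end{equation}
is an equation in $(f,g)$ whose ingredients are all identified. It holds exactly. Averaging it over $q^*_0$ given $x_0$ yields the valid but infeasible moment condition that DL approximate.

Let $(\tilde f,\tilde g)$ belong to a structure in the model that is observationally equivalent to the true one, and let $\Delta=f-\tilde f$. Because $(\tilde f,\tilde g)$ also solves equation \eqref{eq:exact}, the true structure satisfies
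\begin{equation}\label{eq:delta}
\E[\omega_1+\Delta(k_1,v_1)\,|\,\omega_0,x_0]=\tilde g\left(\omega_0+\Delta(k_0,v_0)\right).
\end{equation}
Identification can thus fail only if adding a function of the inputs to productivity creates a second variable whose own lag is sufficient for forecasting it. We give two ways to rule this out.

\paragraph{Predictable input variation.}
For an integrable $Z$, define
\[
\Pi Z=\E[Z|q^*_0,x_0]-\E[Z|q^*_0,k_0,v_0].
\]
This is the part of $Z$ that the remaining observables predict among firms with the same inputs and the same productivity.

\begin{theorem}\label{thm:rank}
Every production function that is consistent with the data solves the linear equation $\Pi f(k_1,v_1)=\Pi q^*_1$. Hence $f$ is identified up to a constant within any family in which $\Pi\Delta(k_1,v_1)=0$ holds only for constant differences $\Delta$. In particular, let $f=\theta_0+\phi^\top\theta$ for a known vector of functions $\phi$, and let $\phi_1=\phi(k_1,v_1)$ be square integrable. If $\E[\Pi\phi_1\,\Pi\phi_1^\top]$ is nonsingular, then
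\[
\theta=\E[\Pi\phi_1\,\Pi\phi_1^\top]^{-1}\,\E[\Pi\phi_1\,\Pi q^*_1].
\]
\end{theorem}

\begin{proof}
The right-hand side of equation \eqref{eq:exact} is a function of $(q^*_0,k_0,v_0)$, so $\Pi(q^*_1-f(k_1,v_1))=0$. The same holds for $\tilde f$, and therefore $\Pi\Delta(k_1,v_1)=0$. In the parametric case $\Pi q^*_1=\Pi\phi_1^\top\theta$. Multiply by $\Pi\phi_1$ and take expectations.
\end{proof}

Theorem \ref{thm:rank} covers the Cobb--Douglas and translog production functions and leaves demand and conduct unrestricted. Its rank condition concerns an identified matrix. The variation may come from investment, the output price, or lagged inputs, all of which may be correlated with productivity.

\paragraph{Demand heterogeneity.}
For a nonparametric family, the condition in Theorem \ref{thm:rank} is a form of completeness. We now replace it by conditions on the firm's problem. Let $f$ be twice continuously differentiable with $f_v>0$, where subscripts denote partial derivatives, and define
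\[
c(k,v)=v-f(k,v)-\ln f_v(k,v).
\]
Log marginal cost relative to the price of the variable input is $c(k,v)-\omega$. Let $\delta$ be a vector of demand and input market conditions in period $0$. Let $mr(q^*,\delta)$ be log marginal revenue relative to the same price, assumed differentiable in $q^*$. The firm's first-order condition is
\begin{equation}\label{eq:foc}
mr(f(k,v)+\omega,\delta)=c(k,v)-\omega .
\end{equation}
The elasticity of marginal revenue is $\eta=-\partial mr(q^*_0,\delta)/\partial q^*$. The state that the firm carries into period $1$ is $S=(\omega_0,\delta,k_1)$.

\begin{assumption}[industry]\label{a:ind}\leavevmode
\begin{enumerate}
\item $\delta$ is a function of $(q^*_0,x_0)$, and $(\omega_1,v_1)\indep(k_0,v_0)\,|\,S$.
\item $v_0=V(k_0,\omega_0,\delta)$, where $V$ is differentiable in $k$ and solves equation \eqref{eq:foc} for all $k$.
\item The distribution of $k_0$ given $S$ has no atoms.
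\item $\nabla c$ and $\nabla f$ are linearly independent at $(k_0,v_0)$ almost surely.
\item The distribution of $\eta$ given $(k_0,v_0)$ is nondegenerate almost surely.
\end{enumerate}
\end{assumption}

The functions $mr$ and $V$ are unknown. Condition (i) says that market conditions could be inferred if planned output were known, as when price and quantity locate a demand curve, and that current inputs matter for the future only through the state. It limits the number of persistent shocks, but it does not imply invertibility because $q^*_0$ is unobserved. Condition (iii) says that firms arrive at the same state with different capital stocks. Condition (iv) says that capital affects the marginal cost of producing a given output. Condition (v) is the demand heterogeneity.

\begin{theorem}\label{thm:demand}
Let the true structure satisfy Assumption \ref{a:ind}. Then every observationally equivalent structure in the model, whether or not it satisfies Assumption \ref{a:ind}, has $\nabla\tilde f=\nabla f$ on the support of $(k_0,v_0)$.
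\end{theorem}

\begin{proof}
By condition (i), $(S,k_0,v_0)$ is a function of $(\omega_0,x_0)$. Take expectations in equation \eqref{eq:delta} given $(S,k_0,v_0)$ and use the conditional independence in (i) to obtain
\[
\tilde g\left(\omega_0+\Delta(k_0,v_0)\right)=\E[\omega_1+\Delta(k_1,v_1)\,|\,S].
\]
As $\tilde g$ is strictly increasing, $\Delta(k_0,v_0)=D(S)$ for some function $D$.

Fix $S$ outside a null set. Then $k_0$ lies almost surely in the set where the differentiable function $k\mapsto\Delta(k,V(k,\omega_0,\delta))$ equals $D(S)$. The derivative is zero at every point of this set that is not isolated. The isolated points are countable and have probability zero by (iii). Hence $\nabla\Delta^\top d=0$ almost surely, where $d=(1,V_k)^\top$ and derivatives are evaluated at the firm's period-$0$ values.

Differentiating equation \eqref{eq:foc} with respect to $k$ along $v=V$ gives $(\nabla c+\eta\nabla f)^\top d=0$. Two vectors in the plane that are orthogonal to $d\ne0$ are linearly dependent, so
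\[
\det(\nabla\Delta,\nabla c)+\eta\det(\nabla\Delta,\nabla f)=0 .
\]
Both determinants are functions of $(k_0,v_0)$. By (v), both are zero almost surely. By (iv), $\nabla\Delta(k_0,v_0)=0$ almost surely. Continuity extends this to the support.
\end{proof}

The economic content of the proof is that firms with the same prospects must have the same productivity under any candidate production function. Comparing such firms across capital stocks reveals the slope of $f$ in one direction. That direction depends on how quickly marginal revenue falls, so two values of $\eta$ reveal the whole gradient.

\paragraph{Markups and productivity.}
If $x_0$ contains the log output price $p_0$ and the log input price $p^V_0$, then the markup in period $0$ is
\begin{equation}\label{eq:markup}
\mu=\exp\left(p_0+q^*_0-p^V_0-v_0\right)f_v(k_0,v_0).
\end{equation}
Under the conditions of Theorem \ref{thm:rank} or \ref{thm:demand}, the joint distribution of $(\mu,q^*_0,x_0)$ is identified. This includes the dispersion of markups and their relation to firm size, free of the disturbance. Suppose further that the support of $(k_0,v_0)$ is the closure of a connected open set and contains the support of $(k_1,v_1)$. With the normalization $\E[\omega_0]=0$, $f$ is then identified on that support. So are the distribution of $(\omega_0,x_0)$ and, by equation \eqref{eq:exact}, the law of motion at almost every $\omega_0$.

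\begin{example}[the design of DL]\label{ex:DL}
DL simulate the CES production function $f=\frac{\nu}{\rho}\ln(\alpha e^{\rho k}+(1-\alpha)e^{\rho v})$ with $\rho<0$ and $0<\nu<1$, and the demand curve $q^*_t=d_1-(1+e^{-d_2})p_t$. Productivity is stationary with
\[
g(\omega)=\mu_\omega+\tfrac{\rho_\omega}{6}\ln\ln(1+e^{6\omega}),\qquad 0<\rho_\omega<1 .
\]
The disturbances, the innovations, and the firm-level variables $d_1$, $d_2$, $p^K$, and $p^V$ are independent normals. Given the firm-level variables, $k_{t+1}$ is a strictly increasing affine function of $\omega_t$. Take $x_0=(k_1,k_0,v_0,p_0,p^V)$, which is their case 3, and $\delta=(d_1,d_2,p^V)$.

Assumptions \ref{a:eps} and \ref{a:g} are immediate. Because $0<g'<\rho_\omega$, we have $|\omega_0|\le\sum_{j\ge0}\rho_\omega^j(|g(0)|+|\xi_{-j}|)$, where $\xi_{-j}$ is the innovation in period $-j$. Thus $\omega_0$ is sub-Gaussian and Assumption \ref{a:tail} holds.

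Turning to Assumption \ref{a:ind}, the markup is $1+e^{d_2}$. Equation \eqref{eq:markup} therefore gives $d_2$ as a function of $(q^*_0,x_0)$, and the demand curve then gives $d_1$. Since $(\omega_1,v_1)$ is a function of $S$ and $\xi$, condition (i) holds. Up to a constant, $c=(1-\rho)v+(\rho/\nu-1)f$, so (iv) follows from $f_k>0$. With $\eta=1/(1+e^{-d_2})$, equation \eqref{eq:foc} sets $c+\eta f$ equal to $(1-\eta)\omega$ plus a function of $\delta$. As $0<f_v<\nu$, we have $c_v+\eta f_v\ge1-(1-\eta)\nu>0$. Hence $V$ is smooth with $V_\omega>0$, which gives (ii). Given $(\omega_0,\delta,p^K)$, which determines $S$, lagged productivity has a density and so has $k_0$. This gives (iii). Finally, given $(\delta,p^K)$, the map from $(\omega_{-1},\omega_0)$ to $(k_0,v_0)$ has a nonsingular triangular Jacobian. Thus $(k_0,v_0)$ has a density given $d_2$. By Bayes' rule $d_2$ has a density given $(k_0,v_0)$, which gives (v).

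In this design, two periods therefore identify both output elasticities and the distribution of markups without knowledge of any functional form.
\end{example}

Condition (v) cannot be dropped:

\begin{example}[common demand elasticity]\label{ex:common}
Let $f=\beta_kk+\beta_vv$ with $\beta_k,\beta_v\in(0,1)$. Let inverse demand be $p_t=\delta_t-\eta q^*_t$ with a common $\eta\in(0,1)$, and let the input price be constant. The first-order condition gives
\[
q^*_t=\frac{v_t}{1-\eta}+\tilde\omega_t,\qquad \tilde\omega_t=\text{const}-\frac{\delta_t}{1-\eta}.
\]
Let $\omega_t$ and $\tilde\omega_t$ be independent processes of the kind in Example \ref{ex:DL}, and let capital and the disturbances be independent normal draws. Assumptions \ref{a:eps}--\ref{a:g} and \ref{a:ind}(i)--(iv) hold. Yet $\tilde f=v/(1-\eta)$ with productivity $\tilde\omega_t$ explains the data equally well, and would do so even if planned output were observed.
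\end{example}

\paragraph{Related literature.}
Example \ref{ex:common} is an instance of the spurious solutions studied by Ackerberg, Frazer, Kim, Luo and Su (2020). Gandhi, Navarro and Rivers (2020) show that the proxy variable moment conditions do not identify the elasticity of a variable input when productivity is the only unobservable and prices are common. Ackerberg and De Loecker (2024) observe that imperfect competition can supply the missing variation. Conditioning on lagged output and inputs, as in Theorem \ref{thm:rank}, follows Ackerberg, Hahn and Pan (2022), whose production function contains no separate disturbance. Doraszelski and Li (2025b) identify $f_v$ by a partialling-out argument like the one in Theorem \ref{thm:rank}. They need a special instrument that is complete and, given observed controls, mean independent of productivity. They allow demand shocks to enter the law of motion, which we do not, but they do not recover that law or the distribution of markups.

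\section{Estimation}\label{sec:est}

Consider a random sample of $N$ firms. We treat the case in which $\varepsilon_0$, $\varepsilon_1$, and $(\omega_0,\xi,x_0,x_1)$ are mutually independent, $\xi\indep(\omega_0,x_0)$, and the three shocks have mean zero.

Let $f$ belong to a set $\mathcal F$ that is compact under locally uniform convergence of functions and their gradients. Let $g$ belong to a set $\mathcal G$ of continuous, strictly increasing, non-affine functions on $\R$ of at most linear growth that is compact under locally uniform convergence. Both sets may be infinite-dimensional. Suppose we know $\kappa>0$ and $B$ such that $\E[\ell]<B$, where
\[
\ell=\exp\left(|\omega_0|^{1+\kappa}\right)+\xi^2+\varepsilon_0^2+\varepsilon_1^2 .
\]

Following an idea of Arellano and Bonhomme (2023), we treat the latent values as parameters. A candidate consists of $f\in\mathcal F$, $g\in\mathcal G$, and two productivities for each firm. Equations \eqref{eq:prod} and \eqref{eq:law} then assign $q^*_0$, $\varepsilon_0$, $\varepsilon_1$, and $\xi$ to each firm. Write $\E_N$ for sample averages. We measure the dependence between two vectors by
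\[
H_N(Y;Z)=\int\left|\E_N\left[e^{iu^\top Y+iu'^\top Z}\right]-\E_N\left[e^{iu^\top Y}\right]\E_N\left[e^{iu'^\top Z}\right]\right|^2\Gamma(du,du'),
\]
where $\Gamma$ is the standard normal distribution. This is the Gaussian-kernel criterion of Gretton, Bousquet, Smola and Sch\"olkopf (2005), and it has a closed form. The estimator minimizes
\begin{multline*}
Q_N=H_N(\varepsilon_0;\varepsilon_1,\omega_0,\xi,x_0,x_1)+H_N(\varepsilon_1;\omega_0,\xi,x_0,x_1)+H_N(\xi;\omega_0,x_0)\\
+\E_N[\varepsilon_0]^2+\E_N[\varepsilon_1]^2+\E_N[\xi]^2
\end{multline*}
to within $1/N$, subject to $\E_N[\ell]\le B$. It requires no model for the distribution of the observables.

\begin{theorem}\label{thm:est}
Under the conditions of this section, the following hold with probability one.
\begin{enumerate}
\item The empirical distribution of the fitted $(\hat q^*_0,x_0)$ converges weakly to the distribution of $(q^*_0,x_0)$.
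\item Every limit point of $(\hat f,\hat g)$ solves equation \eqref{eq:exact}.
\item If Assumption \ref{a:ind} holds, or if $\mathcal F$ satisfies the condition in Theorem \ref{thm:rank}, then $\nabla\hat f\to\nabla f$ uniformly on compact subsets of the support of $(k_0,v_0)$. If, in addition, $x_0$ contains $(p_0,p^V_0)$, then the empirical distribution of the fitted markups converges weakly to the distribution of $\mu$.
\end{enumerate}
\end{theorem}

\noindent Appendix \ref{app:est} contains the proof. The fitted productivity of an individual firm is not consistent. What the theorem recovers is the joint distribution across firms.

\section{Concluding remarks}\label{sec:conclusion}

When invertibility fails, a nonlinear law of motion is what keeps the repaired OP/LP/ACF procedure from being exact. We have shown that the same nonlinearity identifies the distribution of planned output, however firms choose their inputs. Demand heterogeneity, a leading reason for the failure of invertibility, can in turn identify the output elasticities. Together they deliver the production function and the distributions of productivity and markups from two periods of data.

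These results have costs. We assume conditional independence where DL assume mean independence, and we exclude exponential tails for productivity given the observables. Like DL, we take productivity to be Hicks-neutral and inputs to be measured correctly, and we abstract from exit. Our estimator solves a large nonconvex problem. Because it performs a deconvolution with unknown noise, we expect it to converge slowly without further restrictions. Rates of convergence and inference remain open.

\appendix
\section*{Appendix}

\section{Failure of invertibility and identification of planned output}\label{app:planned}

\paragraph{Omitted proofs.}

\begin{proof}[Proof of Theorem \ref{thm:serial}]
Fix $x_0$ outside a null set, condition on it, and mark the second structure with tildes. Let $\mathcal B$ be the set of bounded complex functions of $x_1$ that vanish when $(k_1,v_1)$ lies outside some bounded set. For $b\in\mathcal B$ define
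\[
M_b(s,t)=\E[e^{sq^*_0+tq^*_1}b(x_1)].
\]
By Assumption \ref{a:serial}(ii) and the continuity of $f$, $M_b$ is entire on $\C^2$ and satisfies $|M_b(s,t)|\le C\exp(C(|s|^2+|t|^2))$. The same holds for $\tilde M_b$.

\emph{Step 1: the transforms differ by the exponential of a quadratic form.} Let $\varphi$ and $\tilde\varphi$ be the joint characteristic functions of the disturbances. By Assumption \ref{a:serial}(i),
\begin{equation}\label{eq:cf2}
\varphi(u,u')M_b(iu,iu')=\tilde\varphi(u,u')\tilde M_b(iu,iu').
\end{equation}
Hence $M_b\tilde M_{b'}=\tilde M_bM_{b'}$ near the origin of $i\R^2$, and therefore on $\C^2$, for all $b,b'\in\mathcal B$.

The functions $M_b$ have no common zero. To see this, fix $(s,t)$, let $m=\E[e^{s\omega_0+t\omega_1}|x_1]$, and take
\[
b=e^{-tf(k_1,v_1)}\frac{\bar m}{1+|m|}\,1\{\|(k_1,v_1)\|\le n\}.
\]
Then $M_b(s,t)\ne0$ for large $n$ by Assumption \ref{a:serial}(iii). Likewise, the $\tilde M_b$ have no common zero. The local quotients $\tilde M_b/M_b$ therefore define one entire function $R$ without zeros such that $\tilde M_b=RM_b$ for all $b$. As $R(0,0)=1$, we can write $R=e^h$ with $h$ entire and $h(0,0)=0$.

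Take $b\ge0$ with $M_b(0,0)>0$. By (H), $h$ is a polynomial of degree at most $2$ on every complex line through the origin. Its homogeneous Taylor terms of degree above $2$ thus vanish. Its coefficients are real because $R>0$ on $\R^2$. It has no linear terms by equation \eqref{eq:cf2}, because the disturbances have mean zero. Thus
\[
h(s,t)=\alpha s^2+\beta st+\gamma t^2 .
\]
Exchanging the two structures if necessary, we take $\alpha\le0$.

\emph{Step 2: bringing in the law of motion.} Define $A=\tilde q^*_0-f(k_0,v_0)$ and $U=\tilde q^*_1-f(k_1,v_1)$. These variables combine planned output from the second structure with the production function from the first. For real $(s,t)$, use $b=e^{-tf(k_1,v_1)}1\{\|(k_1,v_1)\|\le n\}$ in $\tilde M_b=e^hM_b$ and let $n\to\infty$. Monotone convergence and Assumption \ref{a:g} give
\begin{equation}\label{eq:AU}
\tilde\E[e^{sA+tU}]=e^{h(s,t)}\E[e^{s\omega_0+t\omega_1}]=e^{\alpha s^2+\beta st}\,\Phi(t)\,\E[e^{s\omega_0+tg(\omega_0)}],
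\end{equation}
where $\Phi(t)=e^{\gamma t^2}\E[e^{t\xi}]$. All terms are finite for real arguments, so the equation extends to complex $s$. By Jensen's inequality, $\E[e^{t\xi}]\le\E[e^{t\omega_1}]e^{-t\E[g(\omega_0)]}$ for real $t$. Hence $\Phi$ is entire of order at most $2$. Let $P$ be the distribution of $\omega_0$.

\emph{Step 3: $\alpha=0$.} Suppose $\alpha<0$. For real $t$ and $s=iu$, equation \eqref{eq:AU} gives $|\E[e^{iu\omega_0}e^{tg(\omega_0)}]|\le C_te^{\alpha u^2}$. By (S), $e^{tg(\omega)}P(d\omega)$ has an entire density $F_t$ of order at most $2$. Then $g$ is defined on $\R$ and $e^{tg}=F_t/F_0$ almost everywhere. By Lemma \ref{lem:affine}, $g$ is affine, a contradiction.

\emph{Step 4: $\beta=0$.} Suppose $\beta\ne0$. Setting $t=0$ in equation \eqref{eq:AU} shows that $A$ has distribution $P$. Let $L_a(t)=\tilde\E[e^{tU}|A=a]$. By equation \eqref{eq:AU} and the uniqueness of Fourier transforms, for each real $t$ the measure $L_a(t)P(da)$ equals $\Phi(t)$ times the translate of $e^{tg(\omega)}P(d\omega)$ by $\beta t$. In particular, all translates of $P$ have the same null sets as $P$. Because $\int P(J-z)\,dz$ is the Lebesgue measure of any Borel set $J$, $P$ has the same null sets as Lebesgue measure. Thus $P$ has a density $p>0$ and $g$ is defined on $\R$. By Fubini's theorem, for almost every $a$,
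\begin{equation}\label{eq:shift}
L_a(t)\,p(a)=\Phi(t)\,p(a-\beta t)\,e^{tg(a-\beta t)}\quad\text{for almost every } t.
\end{equation}

Setting $s=0$ in equation \eqref{eq:AU} gives $\tilde\E[e^{tU}]\le Ce^{Ct^2}$ for real $t$, so $\tilde\E[e^{\kappa'U^2}]<\infty$ for some $\kappa'>0$. Hence $L_a$ is entire of order at most $2$ for almost every $a$. Substitute $z=a-\beta t$ in equation \eqref{eq:shift}. For all $a$ outside a null set, the function
\[
z\mapsto p(z)\exp\left((a-z)g(z)/\beta\right)
\]
agrees almost everywhere with a quotient of entire functions of order at most $2$. Dividing the functions for two such values $a$ and $a'$ shows that the same is true of $\exp((a-a')g/\beta)$. Every real number is a difference of two points outside a given null set. By Lemma \ref{lem:affine}, $g$ is affine, a contradiction.

\emph{Step 5: conclusion.} We are left with $\tilde M_b(s,t)=e^{\gamma t^2}M_b(s,t)$. The values and the first derivatives in $t$ agree at $t=0$. That is, $\E[e^{sq^*_0}b(x_1)]$ and $\E[q^*_1e^{sq^*_0}b(x_1)]$ are the same in both structures for all $s\in\C$ and $b\in\mathcal B$. These determine the distribution of $(q^*_0,x_1)$ given $x_0$ and the regression of $q^*_1$ on these variables.
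\end{proof}

\section{Estimation}\label{app:est}

\paragraph{Omitted proofs.}

\begin{proof}[Proof of Theorem \ref{thm:est}]
The dependence measure is a functional of the joint distribution of its arguments. It is continuous under weak convergence by dominated convergence, and it is zero exactly under independence.

Work on the event of probability one on which the empirical distribution of the true variables converges weakly to their population distribution and the sample means of the true $\varepsilon_0$, $\varepsilon_1$, $\xi$, and $\ell$ converge to their expectations. On this event the true values are eventually feasible and their criterion tends to zero. Hence $Q_N\to0$ at the estimator.

Take any subsequence. The constraint makes the empirical distributions of $(x_0,x_1,\hat\omega_0,\hat\xi,\hat\varepsilon_0,\hat\varepsilon_1)$ tight. Pass to a further subsequence along which they converge weakly and $(\hat f,\hat g)\to(\tilde f,\tilde g)\in\mathcal F\times\mathcal G$. Under the limit distribution, define $\omega_1=\tilde g(\omega_0)+\xi$, and define $q^*_t$ and $q_t$ by equation \eqref{eq:prod} with $\tilde f$. Weak convergence is preserved by continuous maps that converge locally uniformly. The fitted values reproduce recorded output exactly, so the limit distribution of $(q_0,x_0,q_1,x_1)$ is the population distribution of the data.

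Because $Q_N\to0$, in the limit $\varepsilon_0$, $\varepsilon_1$, and $(\omega_0,\xi,x_0,x_1)$ are mutually independent and $\xi\indep(\omega_0,x_0)$. The constraint makes the three fitted shocks uniformly integrable, so their limits have mean zero. By the portmanteau theorem, $\E[\ell]\le B$ in the limit. Together with the linear growth of $\tilde g$, this gives Assumption \ref{a:tail}. The limit is thus a structure that satisfies Assumptions \ref{a:eps}--\ref{a:g} and is observationally equivalent to the true structure, which satisfies them as well.

By Theorem \ref{thm:main}, the limit has the true distribution of $(q^*_0,x_0)$, and $(\tilde f,\tilde g)$ solves equation \eqref{eq:exact}. Under the conditions in (iii), Theorem \ref{thm:rank} or \ref{thm:demand} gives $\nabla\tilde f=\nabla f$ on the support of $(k_0,v_0)$. Because $\hat f_v\to\tilde f_v$ locally uniformly, equation \eqref{eq:markup} then shows that the fitted markups converge in distribution to $\mu$ along the subsequence. As the original subsequence was arbitrary, (i)--(iii) follow.
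\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ackerberg, D., Caves, K. and Frazer, G. (2015). Identification properties of recent production function estimators. \emph{Econometrica} 83, 2411--2451.
\item Ackerberg, D. and De Loecker, J. (2024). Production function identification under imperfect competition. Working paper.
\item Ackerberg, D., Frazer, G., Kim, K., Luo, Y. and Su, Y. (2020). Under-identification of structural models based on timing and information set assumptions. Working Paper 679, University of Toronto.
\item Ackerberg, D., Hahn, J. and Pan, Q. (2022). Nonparametric identification using timing and information set assumptions with an application to non-Hicks neutral productivity shocks. Working paper.
\item Arellano, M. and Bonhomme, S. (2023). Recovering latent variables by matching. \emph{Journal of the American Statistical Association} 118, 693--706.
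\item Blundell, R. and Bond, S. (2000). GMM estimation with persistent panel data: An application to production functions. \emph{Econometric Reviews} 19, 321--340.
\item Brand, J. (2020). Estimating productivity and markups under imperfect competition. Working paper.
\item De Loecker, J. and Warzynski, F. (2012). Markups and firm-level export status. \emph{American Economic Review} 102, 2437--2471.
\item Doraszelski, U. and Li, L. (2025a). Production function estimation without invertibility: Imperfectly competitive environments and demand shocks. arXiv:2506.13520.
\item Doraszelski, U. and Li, L. (2025b). A generalized control function approach to production function estimation. arXiv:2511.21578.
\item Gandhi, A., Navarro, S. and Rivers, D. (2020). On the identification of gross output production functions. \emph{Journal of Political Economy} 128, 2973--3016.
\item Gassiat, \'E., Le Corff, S. and Leh\'ericy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Annals of Statistics} 50, 303--323.
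\item Gretton, A., Bousquet, O., Smola, A. and Sch\"olkopf, B. (2005). Measuring statistical dependence with Hilbert--Schmidt norms. In \emph{Algorithmic Learning Theory}, Springer, 63--77.
\item Hu, Y., Huang, G. and Sasaki, Y. (2020). Estimating production functions with robustness against errors in the proxy variables. \emph{Journal of Econometrics} 215, 375--398.
\item Hu, Y. and Schennach, S. (2008). Instrumental variable treatment of nonclassical measurement error models. \emph{Econometrica} 76, 195--216.
\item Levin, B. Ya. (1980). \emph{Distribution of Zeros of Entire Functions}, revised edition. American Mathematical Society.
\item Levinsohn, J. and Petrin, A. (2003). Estimating production functions using inputs to control for unobservables. \emph{Review of Economic Studies} 70, 317--341.
\item Marschak, J. and Andrews, W. (1944). Random simultaneous equations and the theory of production. \emph{Econometrica} 12, 143--205.
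\item Olley, G. S. and Pakes, A. (1996). The dynamics of productivity in the telecommunications equipment industry. \emph{Econometrica} 64, 1263--1297.
\item Reiers\o l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica} 18, 375--389.
\item Schennach, S. and Hu, Y. (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. \emph{Journal of the American Statistical Association} 108, 177--186.
\item Utamaru, R. (2026). Nonparametric identification and estimation of production functions invariant to productivity dynamics. arXiv:2604.04458.
\end{list}

\end{document}
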